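\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Near-Linear Bonds in Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bond of a connected graph is the cut-set of a cut whose two sides are both connected. A graph with $m$ edges always has a cut of size $m/2$, whereas its largest bond may be tiny, and the best published lower bound for general $3$-connected graphs on $n$ vertices is of order $\sqrt{\log n}$.
We prove that for every $\eps>0$ there is a constant $k$ such that every simple $k$-connected graph has a bond of size $\Omega(m^{1-\eps})$, which can be found in expected polynomial time. We also show that $\eps$ cannot be removed: no constant connectivity forces a bond of linear size.
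The lower bound is a special case of a theorem about unbreakable vertex sets in arbitrary graphs. That theorem implies that every connected graph whose largest bond has size $b$ has a tree decomposition of constant adhesion and width $O(b^{1+\eps})$, and here again $\eps$ cannot be removed. As an application, we show that {\sc Largest Bond}, which has no polynomial kernel unless NP $\subseteq$ coNP/poly, has a polynomial Turing kernel.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a connected graph with $n\ge 2$ vertices and $m$ edges. Parallel edges are allowed unless we call the graph simple. When contracting, we keep parallel edges and discard loops. For $S\subset V$, we write $\partial(S)$ for the set of edges with exactly one end in $S$. If $S$ and $V\setminus S$ are nonempty and both induce connected subgraphs, then $\partial(S)$ is a \emph{bond}. The size of a largest bond, also known as the cocircumference, is denoted by $c^*(G)$. The corresponding decision problem is the following.

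\medskip
\noindent\fbox{\parbox{.95\textwidth}{
\textsc{Largest Bond}\\
\textbf{Instance}: A connected graph $G$ and a positive integer $b$.\\
\textbf{Question}: Is $c^*(G)\ge b$?
}}
\medskip

Duarte et al.~\cite{duarte} showed that this problem behaves quite differently from {\sc Maximum Cut}. It is NP-complete on planar bipartite graphs, it has no constant-factor approximation unless P $=$ NP, and it has no polynomial kernel unless NP $\subseteq$ coNP/poly. For cuts, both a constant-factor approximation and a linear kernel follow from one extremal fact, namely that some cut contains half of the edges. Trees and cycles show that bonds satisfy nothing of the kind. This raises the question of how much of that fact is recovered when small separators are forbidden.

As pointed out in~\cite{duarte}, little is known about this question. Ding, Dziobiak and Wu~\cite{ddw} proved that $c^*(G)\ge\frac{2}{17}\sqrt{\log n}$ for simple $3$-connected graphs. The conjectured bound for this class is $\Omega(n^{\log_32})$, see Flynn~\cite{flynn}. For planar graphs it follows by duality from the theorem of Chen and Yu~\cite{chenyu} on long cycles, and the duals of the triangulations of Moon and Moser~\cite{moonmoser} attain it. At the other extreme, suppose that the connectivity exceeds a large multiple of $\log n$. By the sampling theorem of Censor-Hillel et al.~\cite{cgghk}, both sides of a random cut are then connected with high probability, so some bond contains a constant fraction of the edges. This argument needs the connectivity to grow with $n$. We know of no published polynomial lower bound on $c^*(G)$ for general graphs of any constant connectivity.

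On the structural side, graphs without large bonds are tree-like. The algorithms of~\cite{duarte} rely on a linear bound on their treewidth, obtained from a theorem on $K_{2,t}$ minors~\cite{bodlaender}. Bria\'nski, Joret and Seweryn~\cite{bjs} proved that the treewidth is at most $c^*(G)$, and that the pathwidth of a $2$-connected graph is at most $3c^*(G)-2$. In these decompositions the \emph{adhesion}, that is, the largest intersection of two adjacent bags, may be about as large as the width. Hence they do not bound the number of vertices of a highly connected graph.

Our results use the following standard notion of connectivity, see~\cite{cygan}. A \emph{separation} of $G$ is a pair $(P,Q)$ with $P\cup Q=V$ and no edge between $P\setminus Q$ and $Q\setminus P$. Its \emph{order} is $|P\cap Q|$. For positive integers $s$ and $k$, a set $X\subseteq V$ is \emph{$(s,k)$-unbreakable} if every separation $(P,Q)$ of order at most $k$ satisfies $|X\cap P|\le s$ or $|X\cap Q|\le s$.

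\subsection{Our contributions}

We show that separations of constant order are the only obstruction to bonds of near-linear size. Our main result (Theorem~\ref{thm:main}) states that for every $\eps>0$ there is a constant $k$ such that every connected graph $G$ with an $(s,k)$-unbreakable set $X$ satisfies
\[
c^*(G)\ \ge\ \frac18\left(\frac{|X|}{s}\right)^{1-\eps}.
\]
There is no assumption on degrees, on excluded minors, or on the part of the graph outside $X$. Such a bond can be found in expected polynomial time.

It follows that, for large $k$, every simple $k$-connected graph has a bond with $\Omega_k(m^{1-O(\log\log k/\log k)})$ edges (Theorem~\ref{thm:conn}). In the opposite direction, for every $k$ we construct $k$-connected graphs whose largest bond is polynomially smaller than $n$ (Theorem~\ref{thm:upper}). Thus the exponent guaranteed by $k$-connectivity tends to $1$ and never reaches it. We do not determine the rate of convergence, and our lower bound says nothing for small $k$, in particular for $k=3$.

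For arbitrary graphs, we obtain a tree decomposition of width $O(c^*(G)^{1+\eps})$ whose adhesion depends only on $\eps$ (Corollary~\ref{cor:td}). So an arbitrarily small loss in the exponent of the known treewidth bounds makes the adhesion constant, and some loss is unavoidable. From this decomposition we derive a polynomial Turing kernel for {\sc Largest Bond} (Theorem~\ref{thm:kernel}).

The proof of the main result is a win/win argument. We grow one side of a bond by absorbing random vertices of $X$. Each absorption costs only one piece of the other side, hanging from a single vertex. If many of these pieces are heavy, then we recurse into them. If few are heavy, then we protect them, and the vertices that can no longer be absorbed lie, for the most part, behind a small separator. This separator cannot hide much of $X$, since it hides none of the many random vertices that were absorbed earlier.

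Some ingredients have precedents. Our two exchange arguments are in the spirit of Tutte's construction of non-separating paths and cycles~\cite{tutte}. Combining bonds of hanging pieces also appears in~\cite{bjs}. The use of VC-dimension to detect small separators is due to Kleinberg~\cite{kleinberg}, and a linear bound for vertex separators is due to Feige and Mahdian~\cite{fm}.

\section{Highly connected graphs without linear bonds}

We begin with the negative result. Like the construction of Moon and Moser~\cite{moonmoser}, ours is recursive, and a bond misses a fixed fraction of the pieces at every level.

\begin{definition}
Let $k\ge3$ and $h\ge0$, and put $D=\binom{2k^2}{k}$. The graph $G_{k,h}$ is obtained from the complete $D$-ary tree of height $h$ as follows:
\begin{enumerate}
\item[(i)] for each node $x$, create a clique $C_x$ on $2k^2$ new vertices;
\item[(ii)] for each internal node $x$, assign the $k$-element subsets of $C_x$ bijectively to the children of $x$, and let $Q_y$ be the subset assigned to the child $y$;
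\item[(iii)] for each node $y$ other than the root, add all edges between $C_y$ and $Q_y$.
\end{enumerate}
\end{definition}

This graph arises from a clique by repeatedly adding a vertex adjacent to a clique of size at least $k$. Hence it is simple, chordal and $k$-connected. Its maximum degree is bounded by a function of $k$, and it has $n\ge D^h$ vertices.

\begin{theorem}\label{thm:upper}
For every $k\ge3$, we have $c^*(G_{k,h})=O_k\bigl(n^{1-2^{-k}/k^2}\bigr)$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be the two sides of a bond. Let $R_x$ be the union of the cliques in the subtree rooted at $x$, and put $Q_x=\emptyset$ for the root. Call $x$ \emph{mixed} if $R_x\cup Q_x$ meets both $A$ and $B$. The parent of a mixed node is mixed. Every edge of the bond lies within $C_x\cup Q_x$ for some mixed $x$, so it suffices to bound the number of mixed nodes.

A mixed node $y$ other than the root is \emph{exceptional} if $Q_y\subseteq A$ or $Q_y\subseteq B$. Suppose that $Q_y\subseteq A$. Then $B$ is connected, meets $R_y$, and avoids the neighborhood $Q_y$ of $R_y$, so $B\subseteq R_y$. The other case is symmetric. The sets $R_y$ at a given depth are disjoint, and therefore each depth has at most two exceptional nodes.

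By convexity, at least $2\binom{k^2}{k}$ of the $k$-element subsets of any $C_x$ are contained in $A$ or in $B$, and
\[
\frac{2\binom{k^2}{k}}{D}\ \ge\ 2^{1-k}\prod_{i=0}^{k-1}\Bigl(1-\frac{i}{k^2}\Bigr)\ \ge\ 2^{-k}.
\]
Thus each node has at most $D'=(1-2^{-k})D$ children that are mixed and not exceptional. Every mixed node is reached from the root or from an exceptional node by descending through such children. As $D'\ge2$, the number of mixed nodes is at most
\[
2D'^{\,h}+\sum_{i=1}^h4D'^{\,h-i}\le 6D'^{\,h}.
\]
Finally, $D\le(2ek)^k\le e^{k^2}$ gives $D'\le De^{-2^{-k}}\le D^{1-2^{-k}/k^2}$, and $D^h\le n$.
\end{proof}

\section{Large bonds from unbreakable sets}

In this section we prove the main result. We fix integers $s\ge1$ and $k\ge3$, and work with a rooted version of the problem that is closed under recursion.

\subsection{Rooted instances and cones}

Let $J$ be a connected graph with a root $\rho$. A vertex $u$ \emph{dominates} $x$ if every path from $\rho$ to $x$ contains $u$. In particular, $u$ dominates itself. The \emph{cone} of $u$ is the set $K$ of vertices dominated by $u$. We use the following elementary facts. The vertices dominating a given vertex are linearly ordered by domination, so any two cones are nested or disjoint. The graph $J[K]$ is connected, and so is $J-K$ if $u\ne\rho$. No vertex of $K\setminus\{u\}$ has a neighbor outside $K$.

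Let $U\subseteq V(J)$ contain $\rho$. For $x\neq\rho$, let $\pi(x)$ be the last vertex of $U\setminus\{x\}$ that dominates $x$. The map $\pi$ is the parent function of a rooted tree on $U$, which we call the \emph{tree of $U$}. The \emph{cell} of $u\in U$ is $L_u=\{u\}\cup\pi^{-1}(u)$. The cells cover $V(J)$, and $L_u\cap U$ consists of $u$ and its children.

\begin{lemma}\label{lem:cell}
If $x\in L_u\setminus U$, then all neighbors of $x$ in $J$ belong to $L_u$.
\end{lemma}

\begin{proof}
Let $y$ be a neighbor of $x$. For a vertex $v$, let $U_v$ be the set of vertices of $U\setminus\{v\}$ that dominate $v$. A vertex other than $x$ and $y$ dominates $x$ if and only if it dominates $y$. Since $x\notin U$, we get $U_y=U_x\setminus\{y\}$. If $y\notin U_x$, then $\pi(y)=\pi(x)=u$. If $y\in U_x$, then all other members of $U_x$ dominate $y$, and so $y=\pi(x)=u$.
\end{proof}

\begin{definition}
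Let $H$ be a connected graph with distinct vertices $a$ and $r$ such that $H-a$ is connected, and let $X\subseteq V(H)\setminus\{a\}$. The \emph{shadow} $\sh(Z)$ of a set $Z\subseteq V(H)\setminus\{a\}$ consists of $Z$ and of the vertices of all components of $H-Z$ that contain neither $a$ nor $r$. We call $(H,a,r,X)$ a \emph{rooted instance} if
\begin{equation}\label{eq:shadow}
|X\cap\sh(Z)|\le s\qquad\text{whenever }|Z|\le k.
\end{equation}
\end{definition}

Observe that $Z\subseteq Z'$ implies $\sh(Z)\subseteq\sh(Z')$.

\begin{definition}
A \emph{side} of a rooted instance is a set $B$ with $r\in B\subseteq V(H)\setminus\{a\}$ such that $H[B]$ and $H-B$ are connected. Its \emph{weight} is
\[
w(B)=|X\cap B|+s\,|\partial(B)|.
\]
The weight of the instance is $W=w(V(H)\setminus\{a\})=|X|+s\deg(a)$. For $z\in B$, let $K_B(z)$ be the cone of $z$ in $H[B]$ with root $r$, and put
\[
w_B(z)=|X\cap K_B(z)|+s\,\bigl|\{e\in\partial(B): e\text{ has an end in }K_B(z)\}\bigr|.
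\]
\end{definition}

For every side $B$, the set $\partial(B)$ is a bond. The next lemma shows that disjoint cones can be solved independently.

\begin{lemma}\label{lem:cones}
Let $B$ be a side and $A=V(H)\setminus B$. For $z\in B$, let $H_z$ be obtained from $H[A\cup K_B(z)]$ by contracting $A$ into $a$.
\begin{enumerate}
\item[(i)] If $w_B(z)>s$, then $(H_z,a,z,X\cap K_B(z))$ is a rooted instance of weight $w_B(z)$.
\item[(ii)] Let $z_1,\dots,z_p$ be such vertices with pairwise disjoint cones, and let $B_i$ be a side of $H_{z_i}$ whose bond has size $b_i$. Then $B^*=B\setminus\bigcup_i(K_B(z_i)\setminus B_i)$ is a side of $H$, and $|\partial(B^*)|\ge\sum_ib_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $K=K_B(z)$. If $K$ had no neighbor in $A$, then we would have $z\ne r$ and $K\subseteq\sh(\{z\})$, and \eqref{eq:shadow} would give $w_B(z)\le s$. Hence $H_z$ is connected, and so is $H_z-a=H[K]$. Let $Z\subseteq K$. A path of $H-Z$ from a vertex of $K$ to $\{a,r\}$ meets $A\cup\{z\}$, and it stays in $K$ until it first does so. Thus the shadow of $Z$ in $H_z$ is contained in its shadow in $H$, and \eqref{eq:shadow} is inherited.

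(ii) Put $K_i=K_B(z_i)$. Take a vertex of $B$ outside $\bigcup_i(K_i\setminus\{z_i\})$. A path from it to $r$ in $H[B]$ cannot enter $K_i\setminus\{z_i\}$, because it would have to visit $z_i$ twice. Each $B_i$ is connected and contains $z_i$, so $H[B^*]$ is connected. Each set $A\cup(K_i\setminus B_i)$ is connected, so $H-B^*$ is connected. The $p$ bonds are disjoint subsets of $\partial(B^*)$.
\end{proof}

\subsection{Moving vertices across a bond}

Suppose that a set $F$ of vertices must stay on the side of $r$. We first show that, unless we meet a large bond, almost all the vertices of $X$ that are forced to stay with $F$ lie in the shadow of $O(|F|)$ vertices.

\begin{lemma}\label{lem:shrink}
Let $B$ be a side, let $q\ge1$, and let $F\subseteq B$ have at most $q$ vertices. One can find in polynomial time a side $B'$ with $F\subseteq B'\subseteq B$ and a set $Z$ with $r\in Z\subseteq B'$ such that $|Z|\le3q$ and
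\[
|X\cap B'|\ \le\ |X\cap\sh(Z)|+s\,(|\partial(B')|+1).
\]
\end{lemma}

\begin{proof}
Start with $B'=B$. While some $u\in B'\setminus\{r\}$ has a neighbor outside $B'$ and satisfies $K_{B'}(u)\cap F=\emptyset$, remove $K_{B'}(u)$ from $B'$. The set $B'$ remains a side containing $F$.

When this process ends, let $U$ consist of $r$ and the vertices of $B'$ with a neighbor outside $B'$. Then $|U|\le|\partial(B')|+1$. Consider the tree of $U$ and its cells in $H[B']$. A vertex of $L_u\setminus U$ has no neighbor outside $B'$, so by Lemma~\ref{lem:cell} all its neighbors in $H$ lie in $L_u$. Hence $L_u\subseteq\sh(L_u\cap U)$.

The tree has at most $q$ leaves. Indeed, unless it is a single node, its leaves have pairwise disjoint cones, each of which meets $F$. Therefore at most $q-1$ nodes have two or more children, and these nodes have at most $2(q-1)$ children in total. Let $Z$ consist of these nodes, their children and $r$, so that $|Z|\le3q$. If $u$ has two or more children, then $L_u\subseteq\sh(Z)$. Otherwise $|L_u\cap U|\le2$, and $|X\cap L_u|\le s$ by~\eqref{eq:shadow}. Since the cells cover $B'$, the inequality follows.
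\end{proof}

Passing from $B$ to $B'$ may lose almost all of the weight. In contrast, any single vertex of $B\setminus B'$ can be moved across the bond for the price of one cone.

\begin{lemma}\label{lem:absorb}
Let $B'\subseteq B$ be sides, and let $v\in B\setminus B'$. One can find in polynomial time a side $B_1$ with $B'\subseteq B_1\subseteq B\setminus\{v\}$ such that
\[
w(B_1)\ \ge\ w(B)-w_B(z)\qquad\text{for some }z\in B\setminus B'.
\]
\end{lemma}

\begin{proof}
Let $A=V(H)\setminus B$, and start with $B_1=B'$. At any moment, let $J$ be the connected graph obtained from $H-B_1$ by contracting $A$ into $a$, and root it at $a$. While some vertex of $J-a$ has a neighbor in $B_1$ and does not dominate $v$ in $J$, add its cone in $J$ to $B_1$. The set $B_1$ remains a side contained in $B\setminus\{v\}$.

When this process ends, all vertices of $J-a$ with a neighbor in $B_1$ dominate $v$. List them as $u_1,\dots,u_\ell$, where each one dominates the next. We have $\ell\ge1$, because $H[B]$ is connected and $B_1\ne B$. The tree of $U=\{a,u_1,\dots,u_\ell\}$ in $J$ is the path $a,u_1,\dots,u_\ell$. Put $z=u_1$ and $K=K_B(z)$.

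By Lemma~\ref{lem:cell}, the neighbors in $H$ of a vertex of $L_a\setminus U$ lie in $A\cup L_a$. As $r\in B_1$, it follows that $L_a\setminus\{a\}\subseteq K$. In the same way, the neighbors in $H$ of a vertex of $L_{u_i}\setminus U$ lie in $L_{u_i}$. So $L_{u_i}$ is contained in the shadow of the set $L_{u_i}\cap U$, which has at most two vertices. By~\eqref{eq:shadow},
\[
|X\cap B_1|\ \ge\ |X\cap B|-|X\cap K|-s\ell.
\]

Next we compare the two bonds. An edge of $\partial(B)\setminus\partial(B_1)$ joins $A$ to a neighbor of $a$ in $J$. Such a neighbor lies in $L_a\setminus\{a\}$, and hence in $K$. On the other hand, each $u_i$ sends an edge to $B_1$, which gives $\ell$ edges of $\partial(B_1)\setminus\partial(B)$. These edges contribute $s\ell$ to $w(B_1)$ and cancel the last term above. The remaining losses are counted by $w_B(z)$.
\end{proof}

\subsection{Sampling against small separators}

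Recall that a family of sets \emph{shatters} a set $S$ if every subset of $S$ is the intersection of $S$ with a member of the family. The \emph{VC-dimension} of the family is the largest size of a shattered set. The following lemma is a rooted form of the bound of Feige and Mahdian~\cite{fm}, and we include a proof for completeness. It uses Gallai's theorem~\cite{gallai}: if a graph does not have $p+1$ vertex-disjoint paths, each joining two distinct vertices of a set $S$, then some set of at most $2p$ vertices meets all such paths.

\begin{lemma}\label{lem:vc}
For every integer $p\ge1$, the family of shadows $\sh(Z)$ with $r\in Z$ and $|Z|\le p$ has VC-dimension at most $9p$.
\end{lemma}

\begin{proof}
When $r\in Z$, the set $\sh(Z)$ is the complement of the component of $a$ in $H-Z$. Let $S$ be shattered. Suppose that there are $p+1$ disjoint paths, each joining two vertices of $S$. Some shadow $\sh(Z)$ in the family contains exactly one end of each path. Then $Z$ meets all the paths, which is impossible. By Gallai's theorem, there is a set $Y$ with $|Y|\le2p$ such that each component of $H-Y$ contains at most one vertex of $S$. Let $S_0$ be the set of vertices of $S\setminus Y$ whose component does not contain $a$. Then $|S|\le|S_0|+2p+1$.

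Let $x\in S_0$, and suppose that its component in $H-Y$ avoids $Z$. Then $x\notin\sh(Z)$ if and only if this component has a neighbor in $Y\setminus\sh(Z)$. At most $p$ components meet $Z$. Hence $S_0\cap\sh(Z)$ is determined by $Y\cap\sh(Z)$ up to at most $p$ exceptions. If $|S_0|=\lambda p$ with $\lambda\ge1$, we obtain
\[
2^{\lambda p}\le4^p\sum_{i\le p}\binom{\lambda p}{i}\le(4e\lambda)^p.
\]
This forces $\lambda<7$. Therefore $|S_0|\le7p-1$ and $|S|\le9p$.
\end{proof}

We also need the uniform law of large numbers.

\begin{theorem}[{see \cite[Theorem 8.3.23]{vershynin}}]\label{thm:ulln}
There is an absolute constant $C_0$ with the following property. Let $\mathcal F$ be a family of subsets of a finite set $X$ with VC-dimension at most $d$, where $d\ge1$. If $x_1,\dots,x_t$ are independent uniformly random elements of $X$, then
\[
\EE\,\max_{Y\in\mathcal F}\left|\frac{|Y|}{|X|}-\frac{|\{i:x_i\in Y\}|}{t}\right|\ \le\ C_0\sqrt{d/t}.
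\]
\end{theorem}

\subsection{The win/win argument}

From now on, put $C=288(2C_0+1)$, let $0<\eps<1$ and $\alpha=1-\eps$, and assume that
\begin{equation}\label{eq:k}
k\ \ge\ (C/\eps)^{3/\eps}.
\end{equation}

\begin{lemma}\label{lem:winwin}
There is a randomized polynomial-time procedure that, given a rooted instance of weight $W$, finds one of the following with probability at least $1/4$:
\begin{enumerate}
\item[(a)] a side $B$ with $|\partial(B)|\ge\frac14(W/s)^\alpha$;
\item[(b)] a side $B$ and vertices $z_1,\dots,z_p\in B$, where $p\ge2$, with pairwise disjoint cones, such that $w_B(z_i)>s$ for all $i$ and $\sum_iw_B(z_i)^\alpha\ge W^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=W/s\ge1$ and $b=M^\alpha/4$. The procedure maintains a side $B$, initially $V(H)\setminus\{a\}$. It stops with outcome (a) as soon as any side that it computes has a bond of size at least $b$. We may therefore assume that $1\le\deg(a)<b$. Since $sb=WM^{-\eps}/4\le W/4$, we have
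\begin{equation}\label{eq:basic}
\frac34W\le|X|\le W\qquad\text{and}\qquad\frac{sb}{|X|}\le\frac13M^{-\eps}.
\end{equation}

Let $q_j=2^j\lfloor k/3\rfloor$, and let $h\ge0$ be the least index with $q_h\ge b$. Using $\lfloor k/3\rfloor\ge k/5$, the inequality $1-2^{-\eps/3}\ge\eps/6$ and \eqref{eq:k}, we get
\begin{equation}\label{eq:sum}
\sum_{j\ge0}q_j^{-\eps/3}\ \le\ \frac6\eps\cdot2k^{-\eps/3}\ \le\ \frac{12}{C}.
\end{equation}

\noindent\textbf{The procedure.}
We perform rounds $j=0,\dots,h-1$. In round $j$, put
\[
q=q_j,\qquad\tau=Wq^{-1/\alpha},\qquad t=\lceil q^{1+2\eps/3}\rceil.
\]
As $q<b<M^\alpha$, we have $\tau>s$. Draw $x_1,\dots,x_t$ from $X$, uniformly and independently of each other and of all earlier choices. For $i=1,\dots,t$, execute the following steps, in which all other choices are made by a fixed deterministic rule.
\begin{enumerate}
\item Call $z\in B$ \emph{heavy} if $w_B(z)>\tau$. Let $F$ be the set of heavy vertices whose cone contains no other heavy vertex. The cones of the vertices of $F$ are pairwise disjoint. If $|F|>q$, then stop. This is outcome (b), because $q\tau^\alpha=W^\alpha$.
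\item Apply Lemma~\ref{lem:shrink} to $B$ and $F$, obtaining a side $B'$.
\item If $x_i\in B'$, then record a \emph{miss}. If $x_i\in B\setminus B'$, then apply Lemma~\ref{lem:absorb} with $v=x_i$ and replace $B$ by $B_1$. If $x_i\notin B$, then do nothing.
\end{enumerate}
The procedure \emph{fails} if it completes all rounds without stopping. Since $q<b\le|X|+\deg(a)$, it runs in polynomial time.

\medskip
\noindent\textbf{The analysis.}
For $0\le j\le h$, let $B^j$ be the current side after $j$ rounds, and define
\[
\eta_j=\max\left\{\frac{|X\cap\sh(Z)|}{|X|}\ :\ r\in Z\subseteq B^j,\ |Z|\le3q_j\right\}.
\]
If the procedure has stopped by that time, put $\eta_j=0$.

\begin{claim}\label{cl:fail}
If the procedure fails, then $\eta_h\ge2/3$.
\end{claim}

\begin{proof}
Consider an application of Lemma~\ref{lem:absorb} in Step 3, and let $z\in B\setminus B'$. The set $B'$ is connected, contains $r$ and avoids $z$. Hence $K_B(z)$ is disjoint from $B'$, and in particular from $F$. The cone of every heavy vertex meets $F$, so $z$ is not heavy. Consequently, the step decreases $w(B)$ by at most $\tau$.

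As $1/\alpha\ge1+\eps$, round $j$ decreases $w(B)$ by at most $t\tau\le2Wq_j^{-\eps/3}$. By~\eqref{eq:sum}, we have $w(B^h)\ge(1-24/C)W\ge\frac{11}{12}W$. Since $|\partial(B^h)|<b$ and $sb\le W/4$, it follows that
\[
|X\cap B^h|\ \ge\ \frac23W\ \ge\ \frac23|X|.
\]
Let $Z$ consist of $r$ and the vertices of $B^h$ with a neighbor outside $B^h$. Then $|Z|<b+1\le3q_h$ and $B^h\subseteq\sh(Z)$, which proves the claim.
\end{proof}

\begin{claim}\label{cl:exp}
$\EE\,\eta_h\le1/2$.
\end{claim}

\begin{proof}
Since $3q_0\le k$ and $b>1$, conditions \eqref{eq:shadow} and \eqref{eq:basic} give $\eta_0\le s/|X|\le1/3$.

Condition on the history before round $j$, and assume that this round starts. Suppose that Step 3 is reached for the index $i$. Then $|\partial(B')|<b$. The set $Z$ provided by Lemma~\ref{lem:shrink} satisfies $r\in Z\subseteq B^j$ and $|Z|\le3q$. Using \eqref{eq:basic} and $q<M$, we obtain
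\[
\frac{|X\cap B'|}{|X|}\ \le\ \eta_j+\frac{2sb}{|X|}\ \le\ \eta_j+q^{-\eps}.
\]
The side $B'$ is determined by the history and by $x_1,\dots,x_{i-1}$. Thus the number $N$ of misses in this round satisfies $\EE N\le t(\eta_j+q^{-\eps})$.

Let $\Delta$ be the maximum in Theorem~\ref{thm:ulln} for the sample $x_1,\dots,x_t$ and the family of all sets $X\cap\sh(Z)$ with $r\in Z$ and $|Z|\le6q$. This family does not depend on the random choices. By Lemma~\ref{lem:vc},
\[
\EE\Delta\ \le\ C_0\sqrt{54q/t}\ \le\ 8C_0\,q^{-\eps/3}.
\]

Suppose that the round is completed without stopping, and let $Z\subseteq B^{j+1}$. If the index $i$ was not a miss, then $x_i\notin B^{j+1}$. The graph $H-B^{j+1}$ is connected, contains $a$ and avoids $Z$, so $x_i\notin\sh(Z)$. Hence at most $N$ indices $i$ satisfy $x_i\in\sh(Z)$, and
\[
\eta_{j+1}\le N/t+\Delta.
\]
This inequality is trivial if the procedure stops during the round. Taking expectations gives $\EE\,\eta_{j+1}\le\EE\,\eta_j+(8C_0+1)q_j^{-\eps/3}$. By~\eqref{eq:sum} and the choice of $C$, we conclude that $\EE\,\eta_h\le1/3+12(8C_0+1)/C\le1/2$.
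\end{proof}

By Claims~\ref{cl:fail} and~\ref{cl:exp} and Markov's inequality, the procedure fails with probability at most $3/4$.
\end{proof}

\begin{lemma}\label{lem:rooted}
Every rooted instance of weight $W$ has a side $B$ with $|\partial(B)|\ge\frac14(W/s)^\alpha$, and one can be found in expected polynomial time.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. Repeat the procedure of Lemma~\ref{lem:winwin} until it succeeds. In case (a) we are done. In case (b), Lemma~\ref{lem:cones}(i) gives rooted instances $H_{z_1},\dots,H_{z_p}$. Each has fewer vertices than $H$, as $p\ge2$. By induction and Lemma~\ref{lem:cones}(ii), we obtain a side of $H$ whose bond has size at least
\[
\sum_{i=1}^p\frac14\Bigl(\frac{w_B(z_i)}{s}\Bigr)^\alpha\ \ge\ \frac14\Bigl(\frac Ws\Bigr)^\alpha.
\]
The cones are disjoint and $p\ge2$, so the recursion tree has at most $2|V(H)|$ nodes.
\end{proof}

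It remains to choose the roots.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\eps<1$ and $k\ge(C/\eps)^{3/\eps}$. If $X$ is an $(s,k)$-unbreakable set in a connected graph $G$ with at least two vertices, then
\[
c^*(G)\ \ge\ \frac18\left(\frac{|X|}{s}\right)^{1-\eps}.
\]
Given $G$, $X$ and $s$, a bond of at least this size can be found in expected polynomial time.
\end{theorem}

\begin{proof}
If $|X|\le4s$, then any bond will do. Assume that $|X|>4s$. Take any bond $\partial(A)$, where $A$ is chosen so that $|X\cap A|>s$. Call $z\in A$ a \emph{boundary vertex} if it has a neighbor outside $A$. While there is a boundary vertex $z$ such that a component of $G[A]-z$ has more than $s$ vertices of $X$, replace $A$ by that component. The set $\partial(A)$ remains a bond. We claim that $|X\cap A|\le2s$ at the end.

Suppose first that there is only one boundary vertex $z$. The separation $(A,(V\setminus A)\cup\{z\})$ has order one, so $|X\setminus A|\le s$. Hence every component of $G-z$ has at most $s$ vertices of $X$. Some union $Y$ of these components therefore satisfies $s<|X\cap Y|\le2s$. The separation $(Y\cup\{z\},V\setminus Y)$ contradicts the unbreakability of $X$.

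Thus there are distinct boundary vertices $z$ and $z'$. The set $A$ is the union of the component of $z'$ in $G[A]-z$ and the component of $z$ in $G[A]-z'$. Each of them has at most $s$ vertices of $X$, and the claim follows.

Let $H$ be obtained from $G$ by contracting $A$ into a vertex $a$, and let $r$ be any other vertex. We check that $(H,a,r,X\setminus A)$ is a rooted instance. Let $Z\subseteq V\setminus A$ with $|Z|\le k$, and let $Y$ be the component of $G-Z$ containing $A$. The separation $(Y\cup Z,V\setminus Y)$ has order at most $k$, and $|X\cap Y|>s$. Hence $|X\setminus Y|\le s$. Since $\sh(Z)\subseteq V\setminus Y$, condition~\eqref{eq:shadow} holds.

The weight of this instance is at least $|X\setminus A|\ge|X|/2$, and its bonds are bonds of $G$. Lemma~\ref{lem:rooted} completes the proof.
\end{proof}

\section{Consequences}

\subsection{On highly connected graphs}

\begin{theorem}\label{thm:conn}
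Let $\eps$ and $k$ be as in Theorem~\ref{thm:main}. Every simple $(k+1)$-connected graph with $m$ edges has a bond of size at least $\frac18(m/k^2)^{1-\eps}$, and one can be found in expected polynomial time.
\end{theorem}

\begin{proof}
Let $G'$ be obtained from $G$ by subdividing every edge once, and let $X$ be the set of the $m$ new vertices. Consider a separation $(P,Q)$ of $G'$ such that $P\cap Q$ has $i$ original vertices and $j$ new ones, with $i+j\le k$. Deleting $i$ vertices and $j$ edges leaves $G$ connected. We may thus assume that all original vertices outside $P\cap Q$ lie in $P\setminus Q$. Then each new vertex in $Q\setminus P$ has both of its neighbors in $P\cap Q$, and so $|X\cap Q|\le\binom i2+j\le k^2$. Hence $X$ is $(k^2,k)$-unbreakable, and Theorem~\ref{thm:main} gives a bond of $G'$ of the required size.

If one side of this bond is a single new vertex, then the bond has size two, and any bond of $G$ is at least as large. Otherwise it contains at most one half of each subdivided edge, and it corresponds to a bond of $G$ of the same size.
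\end{proof}

Let $\alpha_k$ be the supremum of the numbers $\alpha$ such that $c^*(G)=\Omega(m^\alpha)$ on the class of simple $k$-connected graphs.

\begin{corollary}\label{cor:exp}
We have $\alpha_k<1$ for every $k$, and $\alpha_k\to1$ as $k\to\infty$. More precisely, for all sufficiently large $k$,
\[
\frac{2^{-k}}{k^2}\ \le\ 1-\alpha_k\ \le\ \frac{4\ln\ln k}{\ln k}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:upper}, the left inequality holds for all $k\ge3$, and $\alpha_k$ is nondecreasing in $k$. For $\eps=4\ln\ln k/\ln k$ we have $(C/\eps)^{3/\eps}=k^{3/4+o(1)}\le k-1$, so the right inequality follows from Theorem~\ref{thm:conn}.
\end{proof}

\subsection{Tree decompositions of constant adhesion}

Theorem~\ref{thm:main} applies to every graph through the following result of Cygan et al.

\begin{theorem}[\cite{cygan}]\label{thm:decomp}
Given a graph $G$ and an integer $k$, one can compute in time $2^{O(k\log k)}n^{O(1)}$ a tree decomposition of $G$ of adhesion at most $k$ in which every bag is $(k,k)$-unbreakable in $G$.
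\end{theorem}

\begin{corollary}\label{cor:td}
For every $\delta>0$ there is a constant $k$ such that every connected graph $G$ has a tree decomposition, computable in polynomial time, of adhesion at most $k$ whose bags have at most $k\,(8c^*(G))^{1+\delta}$ vertices. There is no constant $k$ for which adhesion at most $k$ and width $O(c^*(G))$ can always be achieved.
\end{corollary}

\begin{proof}
Take $\eps=\delta/(1+\delta)$ and $k$ as in~\eqref{eq:k}. Apply Theorem~\ref{thm:main} with $s=k$ to each bag of the decomposition of Theorem~\ref{thm:decomp}.

For the second statement, consider a tree decomposition of adhesion at most $k$ of a $(k+1)$-connected graph. Each edge of the tree defines a separation, one of whose two sets must be the whole vertex set. Orient the edge towards that set. The bag at a sink then contains all vertices. By Theorem~\ref{thm:upper}, the ratio $n/c^*(G)$ is unbounded on $(k+1)$-connected graphs.
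\end{proof}

\section{A polynomial Turing kernel}

A \emph{polynomial Turing kernel} for {\sc Largest Bond} is a polynomial-time algorithm that solves $(G,b)$ using an oracle for instances of size $b^{O(1)}$. We obtain one by combining Corollary~\ref{cor:td} with the decompose--query--reduce scheme of Jansen~\cite{jansen}.

\begin{theorem}\label{thm:kernel}
{\sc Largest Bond} has a polynomial Turing kernel when parameterized by the solution size.
\end{theorem}

\begin{proof}
Let $k$ be the constant of Corollary~\ref{cor:td} for $\delta=1$. We repeatedly contract edges of $G$ without changing $c^*(G)$. Two disjoint connected sets can always be extended to the two sides of a bond. So we accept whenever we find two such sets joined by at least $b$ edges. In particular, we may assume that all edge multiplicities are less than $b$.

\medskip
\noindent\textbf{Reducing a piece.}
Let $(P,Q)$ be a separation of order at most $k$, and put $S=P\cap Q$. A $2$-coloring of $P$ is \emph{admissible} if, in each color, at most one monochromatic component of $G[P]$ avoids $S$. Its \emph{type} records the colors on $S$, which vertices of $S$ share a monochromatic component, and which colors have a component avoiding $S$. Its \emph{value} is the number of bichromatic edges of $G[P]$. Every bond restricts to an admissible coloring. Replacing that coloring by another of the same type yields a bond, whose size changes by the difference of the values. Let $g=g(k)$ bound the number of types, and put $R=g(k+2)^2b$.

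Suppose that $R<|E(G[P])|\le b^{O(1)}$. Since {\sc Largest Bond} is NP-complete, the oracle can answer NP questions about $G[P]$. By self-reduction, we find a coloring of maximum value for each realizable type. Each coloring has at most $k+2$ monochromatic components. If some value is at least $(k+2)^2b$, then two components are joined by at least $b$ edges, and we accept. Otherwise some edge of $G[P]$ is monochromatic in all the colorings found. Some largest bond avoids this edge, so contracting it preserves $c^*(G)$.

\medskip
\noindent\textbf{Finding a piece.}
If $m\le R$, then we use the oracle directly. Otherwise compute the decomposition of Corollary~\ref{cor:td} and root it. If a bag has more than $N=k(8b)^2$ vertices, then we accept. If not, let $P_x$ be the union of the bags in the subtree of a node $x$. Choose a deepest $x$ such that $P_x$ induces more than $R$ edges. Group the children $y$ of $x$ according to the intersection of their bag with the bag of $x$. There are at most $(N+1)^k$ groups.

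If the union of the sets $P_y$ in some group induces more than $R$ edges, let $P$ be the union of a minimal subcollection with this property. It induces at most $2R$ edges. Otherwise let $P=P_x$, which induces at most $(N+1)^kR+bN^2$ edges. In both cases $P$ belongs to a separation $(P,Q)$ of order at most $k$, and the reduction applies. There are fewer than $n$ contractions in total.
\end{proof}

\section{Conclusions}

We have shown that a large unbreakable set forces a bond of almost the same size. As a result, constant connectivity brings the largest bond within a factor $O(m^\eps)$ of the maximum cut, but never within a constant factor. Table~\ref{tab} places these bounds next to the published ones.

\begin{table}[h]
\centering
\caption{The size of the largest bond in simple $k$-connected graphs.}
\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}\hline
Connectivity & In every graph & In some graphs\\ \hline\hline
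$k=3$ & $\Omega(\sqrt{\log n})$ \cite{ddw} & $O(n^{\log_32})$ \cite{moonmoser}\\ \hline
large constant $k$ & $\Omega_k(m^{1-4\ln\ln k/\ln k})$ & $O_k(m^{1-2^{-k}/k^2})$\\
 & [Th.~\ref{thm:conn}] & [Th.~\ref{thm:upper}]\\ \hline
$k\gg\log n$ & $\Omega(m)$ \cite{cgghk} & at most $m$\\ \hline
\end{tabular}
\end{table}

The two bounds of Corollary~\ref{cor:exp} are far apart. Our argument uses the value of $k$ only to start the sampling, and it discards everything outside the heavy cones when it recurses. We expect that the construction is closer to the truth, and conjecture that $1-\alpha_k=2^{-\Theta(k)}$. It would also be interesting to know whether highly connected graphs contain $K_{2,t}$ as a minor with $t=\Omega(n^{1-\eps})$, since a large bond does not by itself give such a minor.

\end{document}
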